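\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact GHZ states and radiation zeroes in $e^+e^-\to\tau\bar\tau\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the $\tau$ spins and the photon polarization in $e^+e^-\to\tau\bar\tau\gamma$ form an exact GHZ state. Cao and Petriello recently found an approximate one, with concurrence-triangle measure $F_3\simeq0.9985$, near a radiation zero. We work at tree level in QED with massless electrons, the full $\tau$ mass and arbitrary photon energy. On the radiation zero the amplitudes with opposite $\tau$ helicities vanish at every photon energy, and we obtain $F_3$ there in closed form for any beam polarization. We prove that $F_3=1$ is never reached on the zero, nor anywhere in phase space with unpolarized or longitudinally polarized beams. It is reached with transversely polarized beams, on a surface that we give explicitly, if and only if $\sqrt s>4m_\tau$. For unpolarized beams at Belle-II we also identify a hard-photon region of at least $94$~fb in which the averaged spin state is genuinely tripartite entangled.
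\end{abstract}

\maketitle

\section{Introduction}

Colliders produce entangled states at energies far beyond those of quantum optics, and the spins of unstable particles can be read from their decays. The observation of entangled top quarks~\cite{ATLAS,CMS} has been accompanied by many studies of two-qubit systems, reviewed in Ref.~\cite{Barr}. With three qubits a new kind of correlation appears, which is shared by all three parties. Its extreme form is the Greenberger--Horne--Zeilinger (GHZ) state.

Tripartite entanglement has been examined in three-body decays~\cite{Sakurai}, in $e^+e^-\to t\bar tZ$~\cite{Goncalves}, and in scattering with an entangled spectator~\cite{Chowdhury}. GHZ states arise in the collinear limit of $H\to\ell^+\ell^-\gamma$~\cite{Morales}. A numerical search in the Bethe--Heitler process with polarized beams found many points with GHZ fidelity above $0.99$~\cite{BH}. The closest work to ours is that of Cao and Petriello~\cite{CP}, who connected tripartite entanglement in $e^+e^-\to\tau\bar\tau\gamma$ with the planar, or type-II, radiation zeroes of Heyssler and Stirling~\cite{HS1,HS2} (see also Ref.~\cite{Rodriguez}). They showed that the next-to-leading soft amplitude vanishes on the zero for opposite $\tau$ helicities. For fixed beam helicities at the Belle-II energy they found numerically $F_3\simeq0.9985$, where a GHZ state has $F_3=1$. Their analysis does not decide whether the cancellation survives for hard photons, or whether the remaining gap in $F_3$ can be closed.

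In this paper we answer both questions. The tool is a form of the complete tree amplitude as a $2\times2$ matrix in the $\tau$ spins, with only two terms. One is proportional to the exact eikonal factor and the other to the $\tau$ mass. On the zero only the mass term is left. It favors one linear polarization of the photon, which keeps $F_3$ below one. Slightly off the zero the eikonal term can cancel this preference. We prove that it does so without polarizing the $\tau$ leptons only when the beam current is linearly polarized, as it is for transversely polarized beams. The resulting states are exact GHZ states, and they exist precisely for $\sqrt s>4m_\tau$. The same amplitude reveals genuine tripartite entanglement for unpolarized beams in a region with over 400 times the largest cross section considered in Ref.~\cite{CP}.

Several ingredients are known. The massless amplitude factorizes for any photon energy~\cite{Berends}, and separating an eikonal term from a gauge-invariant remainder is standard in the spin-amplitude treatment of bremsstrahlung~\cite{CEEX}. Fang \textit{et al.}\ showed that transversely polarized beams give Bell states in $e^+e^-\to f\bar f$~\cite{Fang}. The effect of a hard photon on the entanglement of the $\tau$ pair was studied for $Z$ decays in Ref.~\cite{Zdecay}.

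Section~\ref{sec:QIS} collects the facts about three qubits that we use. Section~\ref{sec:rz} gives the amplitude and the state on the zero, and Sec.~\ref{sec:ghz} classifies the GHZ states. We turn to Belle-II kinematics in Sec.~\ref{sec:num} and conclude in Sec.~\ref{sec:con}. The longer derivations are in the appendices.

\section{Three-qubit entanglement}
\label{sec:QIS}

For a pure state, the concurrence between qubit $A$ and the other two is $\mathcal C_A=\sqrt{2(1-\Tr\rho_A^2)}$. We use the same measure as Ref.~\cite{CP}: $F_3$ is the area of the triangle with sides $\mathcal C_\tau$, $\mathcal C_{\bar\tau}$, $\mathcal C_\gamma$, multiplied by $4/\sqrt3$~\cite{Jin}. When $\mathcal C_\tau=\mathcal C_{\bar\tau}$,
\be
\label{eq:iso}
F_3=\frac{\mathcal C_\gamma}{\sqrt3}\sqrt{4\mathcal C_\tau^2-\mathcal C_\gamma^2}\,.
\ee
No side exceeds one, so $F_3=1$ if and only if all three single-qubit states are maximally mixed. A pure state with this property equals $(|000\rangle+|111\rangle)/\sqrt2$ up to local unitary transformations~\cite{Schlienz}. This is what we mean by an exact GHZ state.

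For a mixed state, $F_3$ is the convex roof, the smallest average of $F_3$ over pure-state decompositions. Every vector in the range of $\rho$ occurs in some decomposition. Hence $F_3(\rho)=1$ requires all of these vectors to be GHZ states.

We represent a pure state by two $2\times2$ matrices $T_\lambda$, one for each photon helicity $\lambda=\pm1$. Rows label the $\tau$ spin and columns the $\bar\tau$ spin. The spin flip~\cite{Wootters}
\be
\label{eq:flip}
\widetilde T=-\sigma_yT^*\sigma_y
\ee
is antilinear, fixes the Pauli matrices and changes the sign of the unit matrix. For unitary $L_{1,2}$ it maps $L_1\,{\rm diag}(\mu_1,\mu_2)L_2$ to $L_1\,{\rm diag}(\mu_2^*,\mu_1^*)L_2$, up to a phase. For a GHZ state, $T_+$ and $T_-$ span a space of the form $L_1\{\text{diagonal matrices}\}L_2$. This space is two-dimensional and invariant under the spin flip.

Finally, a mixture of biseparable states has fidelity at most $1/2$ with any GHZ state~\cite{Acin}. With a suitable phase the fidelity is at least $2|\rho_{000,111}|$. Therefore
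\be
\label{eq:witness}
K\equiv2|\rho_{000,111}|>\tfrac12
\ee
certifies genuine tripartite entanglement.

\section{Radiation zeroes at finite photon energy}
\label{sec:rz}

We consider $e^-(p_1)e^+(p_2)\to\tau(p_3)\bar\tau(p_4)\gamma(q)$ at tree level in QED, with $m_e=0$ and $m_\tau>0$. In the center-of-mass (CM) frame the photon has energy $\omega>0$ and moves along $z$. The electron moves along $\hat p=(\sin\theta,0,\cos\theta)$, so that $0<\theta<\pi$ is the angle between the photon and the beam. A boost along $z$ leads to the rest frame of the $\tau$ pair, where the $\tau$ has velocity $\vec\beta$. We define the $\tau$ spins and helicities in that frame; the entanglement does not depend on this choice. With $s=(p_1+p_2)^2$ and $s'=(p_3+p_4)^2=s-2\omega\sqrt s$, let
\be
e^\xi=\sqrt{\frac{s}{s'}},\qquad
g=\frac{2m_\tau}{\sqrt{s'}}=\sqrt{1-\beta^2},\qquad
\kappa=1-\beta_z^2,\qquad
x_0=\frac{e^\xi\kappa}{\sin\theta}\,.
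\ee
For any vector we write $a_\lambda=a_x-i\lambda a_y$.

The beams enter only through their CM current,
\be
\bar v(p_2)\gamma^\mu u(p_1)=\sqrt s\,(0,\vec n),\qquad \vec n\cdot\hat p=0\,.
\ee
A basis for $\vec n$ is given by $\hat\theta=(\cos\theta,0,-\sin\theta)$ and $\hat y$. An electron of helicity $\eta$ and a positron of helicity $-\eta$ give $\vec n=\hat\theta+i\eta\hat y$. Beams fully polarized in opposite senses along a transverse axis give the real unit vector along that axis, up to a phase. This is the spin configuration favored by the Sokolov--Ternov effect in storage rings. A mixed beam state is a mixture of vectors $\vec n$.

We show in Appendix~\ref{app:amp} that the sum of the four diagrams is
\be
\label{eq:master}
M_\lambda=\frac{\sqrt2\,e^3}{\sqrt s\,\kappa}\,T_\lambda,\qquad
T_\lambda=\zeta_\lambda\,\vec N_\lambda\cdot\vec U-g\,n_\lambda\bigl(\vec\beta\cdot\vec\sigma-\lambda\bigr),\qquad
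\zeta_\lambda=\frac{\beta_\lambda-x_0}{\sinh\xi}\,,
\ee
with no expansion in $\omega$ or $m_\tau$. The matrices $\vec U$ and the vector $\vec N_\lambda$ are defined by
\be
\label{eq:UN}
\vec U=\vec\sigma-\frac{\vec\beta\,(\vec\beta\cdot\vec\sigma)}{1+g},\qquad
\vec N_\lambda\cdot\vec a=\tfrac12e^{\xi}n_\lambda a_{-\lambda}+\tfrac12e^{-\xi}n_{-\lambda}a_\lambda+n_za_z
\ee
for every $\vec a$. Note that $\vec\beta\cdot\vec U=g\,\vec\beta\cdot\vec\sigma$ and $\vec N_\lambda^{\,2}=\vec n^{\,2}$.

The quantity $\zeta_\lambda$ is proportional to the eikonal factor evaluated with the exact momenta. We define the radiation zero by $\zeta_\lambda=0$, which means
\be
\label{eq:zero}
\beta_y=0,\qquad \beta_x\sin\theta=e^\xi(\beta_x^2+g^2)\,.
\ee
Since $\beta_x^2+g^2\ge2g\beta_x$, with equality at $\beta_x=g$, zeroes exist exactly when $2ge^\xi\le1$, or
\be
\label{eq:omegamax}
\omega\le\tfrac12\bigl(\sqrt s-4m_\tau\bigr)\,.
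\ee
For $\omega\to0$ this is the critical mass of Ref.~\cite{HS2}.

On the zero $T_\lambda=\lambda g\,n_\lambda(1-\lambda\vec\beta\cdot\vec\sigma)$. This matrix is diagonal when the spins are quantized along $\vec\beta$, and its diagonal entries are the amplitudes for equal helicities $h$. Thus, for every photon energy allowed by Eq.~\eqref{eq:omegamax},
\be
\label{eq:onzero}
M^{+-\lambda}=M^{-+\lambda}=0,\qquad
M^{hh\lambda}=\frac{2\sqrt2\,e^3m_\tau}{\sqrt{ss'}\,(1-\beta_z^2)}\,\lambda n_\lambda\,(1-h\lambda\beta)\,.
\ee
For beams of fixed helicity $|n_\lambda|=1+\eta\lambda\cos\theta$, and the limit $\omega\to0$ gives the next-to-leading soft result of Ref.~\cite{CP}.

We can now find the entanglement on the zero for any beam polarization. Let $|Z_\lambda\rangle$ be the normalized state proportional to $\sum_h(1-h\lambda\beta)|hh\rangle|\lambda\rangle$. The final state lies in the span of the two orthonormal vectors $|Z_\pm\rangle$, which we treat as the poles of a Bloch sphere. The component of its Bloch vector transverse to the polar axis has length
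\be
\ell=\frac{2\,\bigl|\overline{n_+n_-^*}\bigr|}{\overline{|n_+|^2}+\overline{|n_-|^2}}\,,
\ee
where the bar is the average over the beam state. For a pure state, taking partial traces gives $\mathcal C_\gamma=B\ell$ and $\mathcal C_\tau^2=\mathcal C_{\bar\tau}^2=1-B^2(1-\ell^2)$, with $B=2\beta/(1+\beta^2)$. Equation~\eqref{eq:iso} then yields
\be
\label{eq:F3zero}
F_3=f(\ell)\equiv B\ell\,\sqrt{B^2\ell^2+\tfrac43(1-B^2)}\,.
\ee
The same formula holds for mixed states. In any decomposition $\sum_ip_i\ell_i\ge\ell$, and $f$ is increasing and convex, so $\sum_ip_if(\ell_i)\ge f(\ell)$. Equality is attained by the two ends of the chord through $\rho$ parallel to the polar axis.

Unpolarized and longitudinally polarized beams both give
\be
\label{eq:ell}
\ell=\frac{\sin^2\theta}{1+\cos^2\theta}\,,
\ee
while a real $\vec n$ gives $\ell=1$ at every angle. At $\theta=90^\circ$ we have $n_+=-n_-$ for all $\vec n$, so the final state is pure and independent of the beam polarization. In all cases $F_3\le f(1)=B\sqrt{(4-B^2)/3}<1$, because $B<1$ for $m_\tau>0$. The state on the zero is therefore never an exact GHZ state.

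\section{Exact GHZ states}
\label{sec:ghz}

We now allow arbitrary kinematics, planar or not, and an arbitrary beam state. Our main result has two parts.

\begin{enumerate}
\item[(i)] The final state has $F_3=1$ if and only if the beam current is a single vector $\vec n$ that is real up to a phase and, when normalized to a real unit vector with one of its two signs, satisfies
\be
\label{eq:GHZ}
\zeta_+\bigl(1-\vec\beta\cdot\vec N_+\bigr)=g^2n_+,\qquad n_+\neq0\,.
\ee
In particular, $F_3<1$ at every phase-space point for unpolarized or longitudinally polarized beams.
\item[(ii)] Equation~\eqref{eq:GHZ} has physical solutions if and only if $\sqrt s>4m_\tau$.
\end{enumerate}

To prove (i), we apply the spin flip to Eq.~\eqref{eq:master} and find
\be
\label{eq:reality}
\widetilde{T_\lambda(\vec n)}=T_{-\lambda}(\vec n^*)\,.
\ee
Suppose that $\vec n$ gives a GHZ state and is not real up to a phase. By Sec.~\ref{sec:QIS}, the two-dimensional span of $T_\pm(\vec n)$ then also contains $T_\pm(\vec n^*)$. The vectors $\vec n$ and $\vec n^*$ form a basis of currents, so this span contains $T_\pm(\vec n')$ for every current $\vec n'$. Off the zero these matrices span at least three dimensions, as we show in Appendix~\ref{app:rank}. On the zero we already know that $F_3<1$. Both cases give a contradiction, so $\vec n$ must be real up to a phase.

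If the beam state is a mixture of two independent currents, the range of the final density matrix contains the state produced by $\vec n=\hat\theta+i\hat y$. That state is nonzero, since $\Tr T_\lambda=2\lambda gn_\lambda$, and we have just seen that it is not a GHZ state. Hence $F_3<1$ for all such mixtures.

It remains to consider real $\vec n$, for which $T_-=\widetilde T_+$. If $\mu_1\ge\mu_2$ are the singular values of $T_+$, the state is locally equivalent to
\be
\bigl(\mu_1|00\rangle+\mu_2|11\rangle\bigr)|+\rangle+\bigl(\mu_2|00\rangle+\mu_1|11\rangle\bigr)|-\rangle\,.
\ee
It has $\mathcal C_\tau=\mathcal C_{\bar\tau}=1$ and $\mathcal C_\gamma=(\mu_1^2-\mu_2^2)/(\mu_1^2+\mu_2^2)$. It is therefore a GHZ state exactly when $\det T_+=0$ and $T_+\ne0$. We have $T_\lambda=\vec w\cdot\vec U+\lambda gn_\lambda$ with $\vec w=\zeta_\lambda\vec N_\lambda-n_\lambda\vec\beta$. Using $(\vec w\cdot\vec U)^2=\vec w^{\,2}-(\vec\beta\cdot\vec w)^2$, we obtain
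\be
\det T_\lambda=g^2n_\lambda^2-\vec w^{\,2}+(\vec\beta\cdot\vec w)^2
=\bigl(\zeta_\lambda\,\vec\beta\cdot\vec N_\lambda+g^2n_\lambda\bigr)^2-\zeta_\lambda^2\,\vec n^{\,2}\,.
\ee
For $\vec n^{\,2}=1$ this is a product of two factors. Their vanishing gives the equality in Eq.~\eqref{eq:GHZ} for $\vec n$ and for $-\vec n$. If $n_+=0$, then $\vec n=\pm\hat z$ and the equality forces $\zeta_+=0$, so that $T_+=0$. If $n_+\ne0$, then $T_+$ has nonzero trace. This proves (i).

For (ii), take a planar event with $\vec n=\hat\theta$. Equation~\eqref{eq:GHZ} becomes the single real condition
\be
\label{eq:planar}
\Bigl(\beta_x-\frac{e^\xi\kappa}{\sin\theta}\Bigr)\bigl(1-\beta_x\cosh\xi\cos\theta+\beta_z\sin\theta\bigr)=g^2\sinh\xi\cos\theta,\qquad\cos\theta\ne0\,.
\ee
Let $\sqrt s>4m_\tau$ and choose any $\omega<(\sqrt s-4m_\tau)/2$. Then there is an open set of $\tau$ directions in the plane with $\beta_x>e^\xi\kappa$, which includes $\beta_x=g$. For each of them a radiation zero lies at an angle $\theta_0<90^\circ$ given by $\sin\theta_0=e^\xi\kappa/\beta_x$. At $\theta=\theta_0$ the left side of Eq.~\eqref{eq:planar} vanishes and the right side is positive. At $\theta=90^\circ$ the left side is positive and the right side vanishes. A solution lies strictly between these angles. This gives a two-parameter family of exact GHZ states. The converse, that Eq.~\eqref{eq:GHZ} has no solution of any kind for $\sqrt s\le4m_\tau$, is proved in Appendix~\ref{app:threshold}.

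The polarization axis need not lie in the event plane. Multiplied by $\sinh\xi$, Eq.~\eqref{eq:GHZ} reduces at $\xi=0$ to $\beta_+=x_0$. For $\cos\theta\neq0$, the Jacobian of $\beta_+-x_0$ with respect to $\theta$ and the azimuth of $\vec\beta$ is nonzero there. By the implicit function theorem, every soft zero with $\theta\ne90^\circ$ continues to an exact GHZ point at small $\omega$, for any transverse polarization axis. The displacement from the zero is
\be
\beta_+-x_0=\frac{\omega}{\sqrt s}\,\frac{g^2n_+}{1-\vec\beta\cdot\vec n}+O(\omega^2/s)\,.
\ee

\section{Numerical values}
\label{sec:num}

We take $\sqrt s=10.579$~GeV, $m_\tau=1.77686$~GeV and $\alpha=1/137.036$, so that $\alpha^3/s=1352$~fb. This energy is above the threshold $4m_\tau=7.107$~GeV. The numbers that we derive below are direct evaluations of our formulas, with no simulation. The cross section is
\be
\label{eq:xsec}
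\frac{d\sigma}{d\omega\,d\Omega_\gamma\,d\Omega_\beta}=\frac{\alpha^3\omega\beta}{8\pi^2s^2\kappa^2}\sum_\lambda\Tr T_\lambda^\dagger T_\lambda\,,
\ee
where $\Omega_\beta$ is the direction of $\vec\beta$.

We first compare with the numerical results of Ref.~\cite{CP}. On the zero at $\theta=90^\circ$ and $\omega=0.5$~GeV, we have $g^2=0.12462$ and $1-B^2=0.004416$. Equation~\eqref{eq:F3zero} gives $F_3=0.9985$, the value reported there. We now see that it holds for unpolarized beams as well. At this angle $F_3$ falls from $0.9988$ for soft photons to $0.9972$ at the endpoint $\omega=1.74$~GeV of Eq.~\eqref{eq:omegamax}. For $\omega=0.05$~GeV and $\theta=95.9^\circ$ and $45.3^\circ$, Eqs.~\eqref{eq:F3zero} and \eqref{eq:ell} give $F_3=0.96$ and $0.12$, in agreement with Table~I of that paper.

For an exact GHZ state we keep $\omega=0.5$~GeV and take $\vec n=\hat\theta$ and $\vec\beta=(g,0,\sqrt{1-2g^2})=(0.3530,0,0.8665)$. The radiation zero is at $\theta_0=47.90^\circ$, where unpolarized beams give only $F_3=0.15$. The root of Eq.~\eqref{eq:planar} is
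\be
\theta=48.43^\circ,\qquad F_3=1,\qquad
\frac{d\sigma}{d\omega\,d\Omega_\gamma\,d\Omega_\beta}=0.51~{\rm fb/GeV}\,.
\ee
In the CM frame the $\tau$ is then $25^\circ$ from the beam and $23^\circ$ from the photon, so no two particles are collinear.

\subsection{Observability with unpolarized beams}

The beams at Belle-II are not transversely polarized, and the cones around the zeroes selected in Ref.~\cite{CP} contain between $0.041$ and $0.221$~fb. A much larger entangled sample lies at the hard end of the photon spectrum. There the real photon recoils against a light virtual photon, and their polarizations are entangled much as in $e^+e^-\to\gamma\gamma$~\cite{photonpairs}. A slow $\tau$ pair inherits the spin of the virtual photon.

We quantize both $\tau$ spins along $z$ and identify $|000\rangle$ and $|111\rangle$ with $|{\uparrow\uparrow}+\rangle$ and $|{\downarrow\downarrow}-\rangle$. We average the density matrix over the beam spins and over all directions of $\vec\beta$. Let $r=s'/s$ and $W=(1+r)^2+(1-r)^2\cos^2\theta$. In Appendix~\ref{app:witness} we show that for $\beta^2\le1/2$
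\be
\label{eq:Kbound}
K\ge\frac{(2+g)^2\sin^2\theta/9}{W\left(1-\beta^2/3+r\beta^2\right)+\tfrac12r(1-r)^2(1+\beta^2)},\qquad
\frac{d\sigma}{dr\,d\cos\theta}\ge\frac{\alpha^3}{s}\,\frac{\beta(1-\beta^2/3)\,W}{r(1-r)\sin^2\theta}\,.
\ee
Both bounds include final-state radiation and its interference with initial-state radiation.

Consider a window $\beta\le\beta_{\max}$, $|\cos\theta|\le c_{\max}$ with $r<1/3$. After division by $1-\beta^2/3$, the numerator of the first bound decreases with $\beta$ and $|\cos\theta|$, and the denominator increases. The bound is thus weakest at the corner of the window. The element $\rho_{000,111}$ is real and has the same sign throughout, so the corner value also bounds $K$ for the state averaged over the whole window. For the rate we use $dr/r=2\beta\,d\beta/(1-\beta^2)$ and $r\ge r_0=4m_\tau^2/s=0.11284$, which give
\be
\sigma\ge\frac{4\alpha^3}{3s}\,\frac{(1+r_0)^2}{1-r_0}\,c_{\max}\beta_{\max}^3=2516~{\rm fb}\times c_{\max}\beta_{\max}^3\,.
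\ee

\begin{table}[htbp]
\centering
\begin{tabular}{cccccc}
\hline\hline
$\beta_{\max}$ & $c_{\max}$ & $\omega_{\min}$ (GeV) & $K$ & $\sigma$ (fb) & Events\\
\hline
0.3 & 0.2 & 4.63 & $>0.70$ & $>13$ & $>6.7\times10^5$\\
0.5 & 0.3 & 4.49 & $>0.59$ & $>94$ & $>4.7\times10^6$\\
0.6 & 0.3 & 4.36 & $>0.54$ & $>160$ & $>8.0\times10^6$\\
\hline\hline
\end{tabular}
\caption{Tree-level lower bounds for unpolarized beams at $\sqrt s=10.579$~GeV. Event numbers are for $50~{\rm ab}^{-1}$, before branching fractions and efficiencies. Biseparable states obey $K\le1/2$.}
\label{tab:rates}
\end{table}

Every window in Table~\ref{tab:rates} satisfies Eq.~\eqref{eq:witness}. The second has more than 400 times the cross section of the widest cones of Ref.~\cite{CP}. The figures of merit differ, however. That paper averages the pointwise $F_3$ and obtains $0.55$ to $0.76$. We certify genuine tripartite entanglement of the averaged state, and do not claim such large values of $F_3$ in our windows.

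The quantity $K$ is one quarter of the absolute value of the Mermin correlator $\langle XXX-XYY-YXY-YYX\rangle$~\cite{Mermin}, written in the Pauli operators of the three qubits. It involves only the linear polarization of the photon, which is what conversions in the detector can analyze~\cite{deLima}. An estimate of the experimental significance would need the analyzing powers and backgrounds, which we have not studied.

\section{Conclusion}
\label{sec:con}

We have classified the exact GHZ states produced at tree level in $e^+e^-\to\tau\bar\tau\gamma$. The helicity selection rule found in Ref.~\cite{CP} holds on the radiation zero to all orders in the photon energy. Equation~\eqref{eq:F3zero} gives the resulting entanglement for any beam state, and shows that the deficit in the value $0.9985$ is a $\tau$-mass effect. No choice of kinematics removes it with unpolarized or longitudinally polarized beams. Transversely polarized beams remove it completely on the surface defined by Eq.~\eqref{eq:GHZ}. This surface exists if and only if $\sqrt s>4m_\tau$, which is also the condition for the radiation zeroes to exist.

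With unpolarized beams, a hard photon at wide angle recoiling against a slow $\tau$ pair is genuinely tripartite entangled with the two spins in millions of events at the planned Belle-II luminosity. Our statements neglect the electron mass, $Z$ exchange and higher orders in $\alpha$. These effects, along with incomplete beam polarization, will limit how closely an experiment can approach $F_3=1$.

\appendix

\section{The amplitude}
\label{app:amp}

Let $\epsilon=\sqrt2\,\varepsilon_\lambda^*=(0,1,-i\lambda,0)$, which is the same in the CM and pair frames. Denote the vector and axial currents of the two fermion lines by $V_{e,\tau}$ and $A_{e,\tau}$. After using the Dirac equation, the four diagrams give
\be
\label{eq:diagrams}
\frac{\sqrt2}{e^3}M_\lambda=\frac{S_F\,V_e\cdot V_\tau+V_e\cdot X_\tau}{s}+\frac{S_I\,V_e\cdot V_\tau+V_\tau\cdot X_e}{s'}\,,
\ee
up to an overall phase, where
\begin{align}
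S_F&=\frac{p_3\cdot\epsilon}{p_3\cdot q}-\frac{p_4\cdot\epsilon}{p_4\cdot q}, &
X_\tau^\mu&=\bar u(p_3)\Bigl[\frac{\slashed\epsilon\slashed q\gamma^\mu}{2p_3\cdot q}-\frac{\gamma^\mu\slashed q\slashed\epsilon}{2p_4\cdot q}\Bigr]v(p_4),\nn\\
S_I&=\frac{p_2\cdot\epsilon}{p_2\cdot q}-\frac{p_1\cdot\epsilon}{p_1\cdot q}, &
X_e^\mu&=\bar v(p_2)\Bigl[\frac{\gamma^\mu\slashed q\slashed\epsilon}{2p_1\cdot q}-\frac{\slashed\epsilon\slashed q\gamma^\mu}{2p_2\cdot q}\Bigr]u(p_1)\,.
\end{align}
With $\Delta=s-s'=2\sqrt{ss'}\sinh\xi$, the denominators are $2p_{1,2}\cdot q=\Delta(1\mp\cos\theta)/2$ and $2p_{3,4}\cdot q=\Delta(1\mp\beta_z)/2$. Thus
\be
S_F=-\frac{2\beta_\lambda}{\sqrt s\,\kappa\sinh\xi},\qquad
S_I=\frac{2}{\sqrt{s'}\sin\theta\sinh\xi},\qquad
S_F+S_I=-\frac{2\zeta_\lambda}{\sqrt s\,\kappa}\,.
\ee

In the pair frame we use the Dirac-representation spinors $u\propto(\chi,\ \vec a\cdot\vec\sigma\chi)$ and $v\propto(-\vec a\cdot\vec\sigma\chi',\ \chi')$, with $\vec a=\vec\beta/(1+g)$. The physical spin of the $\bar\tau$ is opposite to that of $\chi'$. As matrices between $\chi^\dagger$ and $\chi'$, the currents are
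\be
V_\tau=\sqrt{s'}\,(0,\vec U),\qquad A_\tau=\sqrt{s'}\,(g,-i\vec\beta\times\vec U)\,.
\ee
In the CM frame $V_e=\sqrt s\,(0,\vec n)$ and $A_e=\sqrt s\,(0,i\hat p\times\vec n)$. The two frames differ by the rapidity $\xi$, so
\be
V_e\cdot V_\tau=-\sqrt{ss'}\,\mathcal B,\qquad
\mathcal B=\tfrac12\bigl(n_\lambda U_{-\lambda}+n_{-\lambda}U_\lambda\bigr)+\cosh\xi\,n_zU_z\,.
\ee

For a photon of definite helicity,
\be
\slashed\epsilon\slashed q\gamma^\mu=(q^\mu\slashed\epsilon-\epsilon^\mu\slashed q)(1+\lambda\gamma_5),\qquad
\gamma^\mu\slashed q\slashed\epsilon=(q^\mu\slashed\epsilon-\epsilon^\mu\slashed q)(1-\lambda\gamma_5)\,.
\ee
It follows that $X^\mu=q^\mu\,\epsilon\cdot G-\epsilon^\mu\,q\cdot G$ on each line, with
\be
G_\tau=\frac{4(\beta_zV_\tau+\lambda A_\tau)}{\Delta\kappa},\qquad
G_e=\frac{4(\cos\theta\,V_e-\lambda A_e)}{\Delta\sin^2\theta}\,.
\ee
The vector $\vec\Gamma=\beta_z\vec U-i\lambda\vec\beta\times\vec U$ in $G_\tau$ has components $\Gamma_\lambda=\beta_\lambda U_z$ and $\Gamma_z=\vec\beta\cdot\vec U-\beta_\lambda U_{-\lambda}$. The same holds in $G_e$ with $\vec\beta\to\hat p$ and $\vec U\to\vec n$. The photon energy is $\Delta/(2\sqrt s)$ in the CM frame and $\Delta/(2\sqrt{s'})$ in the pair frame. Therefore
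\begin{align}
V_e\cdot X_\tau&=\frac{2\sqrt s}{\kappa}\Bigl[\beta_\lambda\bigl(e^{-\xi}n_zU_z+n_\lambda U_{-\lambda}\bigr)-gn_\lambda(\vec\beta\cdot\vec\sigma-\lambda)\Bigr],\nn\\
V_\tau\cdot X_e&=\frac{2\sqrt s}{\sin\theta}\bigl(n_zU_z+e^{-\xi}n_{-\lambda}U_\lambda\bigr)\,.
\end{align}
Both terms of Eq.~\eqref{eq:diagrams} now contain the same structure, because
\be
\vec N_\lambda\cdot\vec U=e^{-\xi}\mathcal B+\sinh\xi\bigl(e^{-\xi}n_zU_z+n_\lambda U_{-\lambda}\bigr)
=e^{\xi}\Bigl[\mathcal B-\sinh\xi\bigl(n_zU_z+e^{-\xi}n_{-\lambda}U_\lambda\bigr)\Bigr]\,.
\ee
The final-state and initial-state terms are, respectively,
\be
\frac{2}{\sqrt s\,\kappa}\Bigl[\frac{\beta_\lambda}{\sinh\xi}\vec N_\lambda\cdot\vec U-gn_\lambda(\vec\beta\cdot\vec\sigma-\lambda)\Bigr]
\qquad\text{and}\qquad
-\frac{2}{\sqrt s\,\kappa}\,\frac{x_0}{\sinh\xi}\,\vec N_\lambda\cdot\vec U\,.
\ee
Their sum gives Eq.~\eqref{eq:master}.

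\section{The span of the amplitudes off the zero}
\label{app:rank}

Off the zero $\zeta_+=\zeta_-^*\ne0$. Since $g>0$, the matrices $U_x,U_y,U_z$ are linearly independent and traceless. The amplitude $T_+(\hat y)$ has trace $-2ig\neq0$. To obtain three dimensions it is enough to find two independent traceless matrices in the span of the amplitudes.

If $\cos\theta\ne0$, the current $\vec n'=\hat\theta-i\lambda\cos\theta\,\hat y$ has $n'_\lambda=0$ and $n'_{-\lambda}=2\cos\theta$. It gives
\be
T_\lambda(\vec n')=\zeta_\lambda\bigl(e^{-\xi}\cos\theta\,U_\lambda-\sin\theta\,U_z\bigr)\,.
\ee
The two values of $\lambda$ provide the required matrices.

If $\cos\theta=0$, then $T_+(\hat\theta)=-\zeta_+U_z$ and
\be
T_\lambda(\hat y)=-i\lambda\Bigl[\zeta_\lambda\bigl(\sinh\xi\,U_x+i\lambda\cosh\xi\,U_y\bigr)-\vec\beta\cdot\vec U+\lambda g\Bigr]\,.
\ee
The difference $T_+(\hat y)-T_-(\hat y)$ is traceless, and its $U_x$ coefficient is $2ix_0\ne0$. It is therefore independent of $U_z$.

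\section{Absence of GHZ states for $\sqrt s\le4m_\tau$}
\label{app:threshold}

The condition $\sqrt s\le4m_\tau$ is equivalent to $e^\xi\le2g$. Set $b=|\beta_+|$ and $k=\sqrt\kappa$, so that $k^2=b^2+g^2\le1$. Suppose that Eq.~\eqref{eq:GHZ} holds, and write
\be
n_+=\nu e^{i\phi},\qquad x=e^{-i\phi}\beta_+,\qquad y=e^{-i\phi}x_0\,,
\ee
with $\nu>0$. Then $|x|=b$ and $|y|\ge R\equiv e^\xi k^2$. We divide Eq.~\eqref{eq:GHZ} by $\zeta_+\neq0$ and take the real part:
\be
1=\nu H+n_z\beta_z,\qquad H=\cosh\xi\,{\rm Re}\,x+g^2\sinh\xi\,{\rm Re}\frac1{x-y}\,.
\ee
Since $\nu^2+n_z^2=1$, the Cauchy--Schwarz inequality requires $|H|\ge k$. We show that $|H|<k$.

From $k^2\ge2gb\ge e^\xi b$ we get $R^2-b^2\ge4k^4\sinh\xi\cosh\xi$. Hence
\be
D\equiv\frac{g^2\sinh\xi}{R^2-b^2}\le\frac{1}{4g^2}\le1\,.
\ee
The identity $R^2|x-y|^2-|R^2-x^*y|^2=(R^2-b^2)(|y|^2-R^2)\ge0$ implies
\be
\Bigl|\frac1{x-y}+\frac{x^*}{R^2-b^2}\Bigr|\le\frac{R}{R^2-b^2}\,.
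\ee
Together these give
\be
|H|\le b(\cosh\xi-D)+DR=b\cosh\xi+\frac{g^2\sinh\xi}{R+b}\,.
\ee
Using $k-b=g^2/(k+b)$, we can write this as
\be
\label{eq:twoterms}
\frac{|H|-b}{k-b}\le\frac{b(k+b)}{g^2}(\cosh\xi-1)+\frac{k+b}{R+b}\sinh\xi\,.
\ee

Let $t=e^{-\xi}$. Then $1/2\le t<1$ and $g\ge1/(2t)$. Since $b(k+b)<2$, the first term on the right is smaller than $4t(1-t)^2\le1/2$. In the second term we use $R\ge k/(2t^2)$. The resulting bound is monotonic in $b/k\in[0,1]$, so it is at most the larger of its endpoint values,
\be
t(1-t^2)\qquad\text{and}\qquad\frac{2t(1-t^2)}{1+2t^2}=\frac12-\frac{(2t-1)(2t^2+2t-1)}{2(1+2t^2)}\,.
\ee
Neither exceeds $1/2$. The right side of Eq.~\eqref{eq:twoterms} is therefore below one, and $|H|<k$.

\section{Bounds for the hard-photon region}
\label{app:witness}

Unpolarized beams are an equal mixture of the real currents $\hat\theta$ and $\hat y$. Sums below run over these two, and $\langle\cdots\rangle$ is the average over the direction of $\vec\beta$. We will need
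\be
\sum|n_+|^2=1+\cos^2\theta,\qquad\sum n_+^2=-\sin^2\theta,\qquad\sum|\vec N_+|^2=\frac W{2r},\qquad
\frac{x_0}{\kappa\sinh\xi}=\frac{2}{(1-r)\sin\theta}\,.
\ee
Let $z=(T_+)_{12}$ be the amplitude for $|{\uparrow\uparrow}+\rangle$. By Eq.~\eqref{eq:reality}, the amplitude for $|{\downarrow\downarrow}-\rangle$ is $z^*$, and the two photon helicities have equal rates. With $\Sigma=\sum\langle\Tr T_+^\dagger T_+/(2\kappa^2)\rangle$ we find
\be
\label{eq:KSigma}
K=\frac{\bigl|\sum\langle z^2/\kappa^2\rangle\bigr|}{2\Sigma},\qquad
\frac{d\sigma}{dr\,d\cos\theta}=\frac{\alpha^3}{2s}(1-r)\beta\,\Sigma\,.
\ee

Equation~\eqref{eq:master} gives
\be
z=\zeta_+\Bigl[e^\xi n_+-\frac{\beta_+\,\vec\beta\cdot\vec N_+}{1+g}\Bigr]-gn_+\beta_+\,.
\ee
At fixed $\beta_z$ and $b=|\beta_+|$ this is a polynomial in $\beta_+$. The azimuthal average of $z^2$ is therefore the square of its constant term. Defining $\mathcal N=2/[r(1-r)^2\sin^2\theta]$, we obtain
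\be
\label{eq:coh}
-\frac12\sum\Bigl\langle\frac{z^2}{\kappa^2}\Bigr\rangle
=\mathcal N\sin^2\theta\,\Bigl\langle\Bigl(1-\frac{b^2}{2(1+g)}\Bigr)^2\Bigr\rangle
\ge\mathcal N\sin^2\theta\,\frac{(2+g)^2}{9}\,.
\ee
The last step uses the Cauchy--Schwarz inequality and $\langle b^2\rangle=2\beta^2/3$.

For the normalization we have
\be
\tfrac12\Tr T_+^\dagger T_+=|\zeta_+|^2\bigl(|\vec N_+|^2-|\vec\beta\cdot\vec N_+|^2\bigr)-2g^2\,{\rm Re}\bigl(\zeta_+n_+^*\,\vec\beta\cdot\vec N_+\bigr)+g^2(1+\beta^2)|n_+|^2\,.
\ee
Terms linear in $x_0$ are odd in $\vec\beta$ and average to zero. The $x_0^2$ term contributes $\mathcal NW(1-\beta^2/3)$ to $\Sigma$. The terms without $x_0$ are the square of the final-state amplitude, so their sum is nonnegative. We bound them from above one at a time.
\begin{itemize}
\item For $\beta^2\le1/2$ we have $b^2\le\beta^2\kappa^2$, so the first contributes at most $\mathcal NWr\beta^2$.
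\item The second has azimuthal average $-g^2e^\xi b^2|n_+|^2/\sinh\xi\le0$.
\item Since $\langle\kappa^{-2}\rangle\le1/g^2$ and $1+\cos^2\theta\le1/\sin^2\theta$, the third contributes at most $\mathcal Nr(1-r)^2(1+\beta^2)/2$.
\end{itemize}
Hence
\be
W\Bigl(1-\frac{\beta^2}3\Bigr)\le\frac{\Sigma}{\mathcal N}\le W\Bigl(1-\frac{\beta^2}3+r\beta^2\Bigr)+\frac12r(1-r)^2(1+\beta^2)\,.
\ee
Combining this with Eqs.~\eqref{eq:KSigma} and \eqref{eq:coh} proves Eq.~\eqref{eq:Kbound}.

\end{document}
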